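\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cG{\mathcal G}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\op{\oplus}
\def\ot{\otimes}
\def\a{\alpha}
\def\b{\beta}
\def\sx{\mathsf x}
\def\sy{\mathsf y}
\def\pr{\mathrm{pr}}
\def\rk{\mathrm{rk}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sparse hypersurfaces and determinants of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a complex form in $n+1$ variables with at most $s$ monomials.
We prove that $f^r$ is the determinant of a matrix of linear forms, for an
exponent $r$ which depends on $n$ and $s$ but not on the degree of $f$.
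In particular a single exponent works for the Fermat hypersurfaces of all
degrees in a given projective space. On the way we show that every
multihomogeneous form on a product of projective lines has a power which is
a determinant, each of whose columns is linear in a single pair of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a complex hypersurface of degree $d$, with equation $f$.
An identity
\begin{equation}\label{det}
f^r=\det M,\qquad M \mbox{ a matrix of linear forms of size } rd,
\end{equation}
will be called a {\it determinantal representation of exponent $r$}.
The cokernel of $M$ is a sheaf without intermediate cohomology,
set-theoretically supported on $X$; it is an {\it Ulrich sheaf} in the sense of
Eisenbud and Schreyer \cite{ES1}. When $X$ is smooth and the cokernel is
annihilated by $f$, one gets an arithmetically Cohen-Macaulay (aCM) bundle of rank
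$r$ on $X$, called an {\it Ulrich bundle}. We refer to \cite{B1,B2} for the history
of the subject.

\smallskip
Small exponents lead to a rich geometry. For instance, the Pfaffian
representations of a cubic threefold correspond to Fano threefolds of genus 8,
and Iliev and Manivel use this correspondence in \cite{IM} to describe a moduli
space of aCM bundles on the latter. But the classical constructions are confined
to small dimensions: for $d\ge 2$, a smooth hypersurface can be a linear
determinant only if $n\le 3$, and a linear Pfaffian only if $n\le 5$.

\smallskip
In general, a representation (\ref{det}) exists by a theorem of Backelin and Herzog
\cite{BH,HUB}. If $f$ is a sum of $s\ge 2$ monomials, or of $s$ products of linear forms,
their construction from generalized Clifford algebras has exponent $d^{s-2}$. For a
sum of $w\ge 3$ powers of linear forms, grouping the terms in pairs gives the exponent
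$d^{\lceil w/2\rceil-2}$. Bl\"aser, Eisenbud and Schreyer \cite{BES} proposed
the least rank of an Ulrich bundle as a measure of the complexity of $f$.
The conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} predicts that this rank
is at least exponential in $n$ when $X$ is smooth, and the recent papers \cite{LRT,DRV}
give lower bounds in this direction.

For fixed $n$, the lower bounds of \cite{BGS,LRT,DRV} stay bounded as $d$ grows,
whereas the upper bounds above are powers of $d$. For a general form in at least four
variables, a count of parameters shows that the exponent must tend to infinity
with $d$. This count says nothing about a given sequence of hypersurfaces, such as
the Fermat hypersurfaces.

\smallskip
In this paper we show that for sparse forms the degree can be removed from the bound
altogether. Our main result (Theorem \ref{main}) is the following.

\medskip
{\it For all $n$ and $s$ there is an integer $r=r(n,s)\ge 1$ such that every form
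in $n+1$ variables with at most $s$ monomials, whatever its degree, has a
determinantal representation of exponent $r$.}

\medskip\noindent
This applies in every dimension to the Fermat and Klein hypersurfaces, and to the Dwork
pencils. It implies that the exponent of an arbitrary form is bounded in terms of its
Waring rank alone (Corollary \ref{waring}), and it gives determinantal formulas of
bounded exponent for the Chow forms of sparse complete intersections
(Corollary \ref{chow}).

We stress that the theorem is about the identity (\ref{det}). Our cokernels
are annihilated by $f^r$, but we do not prove that they are annihilated by $f$.
So we do not decide whether the least rank of an Ulrich {\it bundle} on the Fermat
hypersurfaces of $\PP^n$ is bounded. Our exponent $r(n,s)$ is also very large; we
shall see that it cannot be small.

\smallskip
The proof takes place on the cover $Y=(\PP^1)^N$ of the space $\PP^N$ of binary forms,
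where a monomial becomes a product $g(z_1)\cdots g(z_N)$. It has two independent
ingredients. The first one (Theorem \ref{multi}) is that every multilinear form on a
product of lines has a power which is a determinant in which each column depends on
one variable only. The matrix is a generic combination of covariants of a product of
copies of $GL_2$, between representations whose multiplicities are values of
box splines. Substituting polynomials $g$ of high degree in it changes neither its
size nor the exponent. The second ingredient (Proposition \ref{U}) is a vector bundle
$U$ on $Y$ which is Ulrich on a fiber of {\it each} of the $N$ projections to $\PP^1$.
It comes from a product of elliptic curves. We twist our matrix by a general translate
of $U$, and push it forward to $\PP^N$.

The idea that the determinant of an equivariant matrix is forced to be a power of an
invariant was applied to Ulrich bundles by Manivel \cite{M}. Direct images from
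products of lines were used by Eisenbud and Schreyer \cite{ES2} to construct
bundles with prescribed cohomology.

\section{Preliminaries I : Determinants and symmetric products}

We say that a coherent sheaf on a projective variety is {\it acyclic} if all
its cohomology groups vanish, including $H^0$. Determinants of maps of vector
bundles are considered up to a nonzero scalar.

\subsection{A cohomological criterion}
The next lemma is standard, see \cite[\S 2]{ES1}. We include the proof since
our sheaves may have a non-reduced support.

\begin{lemma}\label{crit}
Let $\varphi$ be a map between two vector bundles of the same rank on $\PP^N$,
whose determinant is a nonzero form $g$ of positive degree, and let $E$ be its cokernel.
If $E(-t)$ is acyclic for $1\le t\le N-1$, then $g$ is the determinant of a matrix
of linear forms.
\end{lemma}

\proof The sheaf $E$ is supported on a hypersurface, so it is $0$-regular and
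$H^q(E)=0$ for $q>0$. Beilinson's spectral sequence
$$E_1^{-j,q}=H^q(E\ot\Omega^j(j))\ot\cO(-j)$$
converges to $E$. For $j\ge 1$ the Koszul complex resolves $\Omega^j(j)$ by sums of
bundles $\cO(-t)$ with $1\le t\le N+1-j$. Hence the columns with $j\ge 2$ vanish.
The terms $E_1^{-1,q}$ with $q>0$ survive, and must be zero because $E$ is a torsion sheaf.
We are left with a resolution
$$0\ra\cO(-1)^{m}\stackrel{M}{\lra}\cO^{m}\ra E\ra 0.$$
Both $\det M$ and $g$ generate the zeroth Fitting ideal of $E$. \qed

\subsection{Symmetric products of the line}\label{sym}
We regard $\PP^N$ as the projective space of polynomials in $T$ of degree at most $N$.
For $a\in\CC$, let $\ell_a$ be the linear form given by evaluation at $a$.
The map
$$\pi_N:(\PP^1)^N\lra\PP^N,\qquad (z_1,\ldots,z_N)\mapsto\prod_i(T-z_i)$$
is finite and flat of degree $N!$, and $\pi_N^*\cO(1)=\cO(1,\ldots,1)$. Twists
on $(\PP^1)^N$ are always taken with respect to this line bundle.
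Since $\pi_N^*\ell_a=\prod_i(a-z_i)$, we have
\begin{equation}\label{pull}
\pi_N^*(c\,\ell_{a_1}\cdots\ell_{a_d})=g(z_1)\cdots g(z_N)
\end{equation}
for some section $g$ of $\cO_{\PP^1}(d)$.

Recall that if $\pi$ is a finite surjective map of smooth varieties, and $\varphi$
is a map of vector bundles whose determinant has divisor $D$, then the determinant
of $\pi_*\varphi$ has divisor $\pi_*D$. We shall also need the following
observation from \cite{ES2}.

\begin{lemma}\label{triv}
Let $L=\cO(0,1,\ldots,s-1)$ on $(\PP^1)^s$. Then $\pi_{s*}L$ is the trivial bundle
of rank $s!$ on $\PP^s$.
\end{lemma}

\proof By the K\"unneth formula $L(-t)$ is acyclic for $1\le t\le s$. So only
the column $j=0$ remains in Beilinson's spectral sequence for $\pi_{s*}L$. \qed

\section{Preliminaries II : Box splines}

\subsection{Definition}
Let $\Xi$ be a finite list of nonzero vectors of $\ZZ^m$ which spans $\RR^m$. The {\it box spline}
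$B_\Xi$ is the density of the image of the Lebesgue measure of the cube $[0,1]^\Xi$
under the map $(t_v)\mapsto\sum t_vv$. It is nonnegative, with compact support.
We use the following facts, see \cite[Ch.~I]{BHR}.

\medskip
{\it Suppose that $\Xi$ still spans after deleting any two of its members. Then
$B_\Xi$ is of class $C^1$. For each $v\in\Xi$ the function $B_{\Xi\setminus v}$
is continuous, its values on $\ZZ^m$ add up to $1$, and
$$\partial_vB_\Xi(p)=B_{\Xi\setminus v}(p)-B_{\Xi\setminus v}(p-v).$$}

\subsection{A matching lemma}
Fix $K\ge 1$. We write the points of $\Lambda=\ZZ^K\times\ZZ$ as
$p=(\a_1,\ldots,\a_K;\sigma)$, and denote by $e_1,\ldots,e_K$ the first $K$ basis
vectors. For $Q\subset\{1,\ldots,K\}$ let
$$v_Q=(0,\ldots,0;1)+\sum_{j\in Q}e_j.$$

\begin{lemma}\label{match}
There exist finitely supported functions $w_0,w_1,\ldots,w_K$ and $w'$ from
$\Lambda$ to $\NN$, with $w_1,\ldots,w_K$ nonzero, which have the following property.
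For each $Q$, consider the multiset $S_Q$ in which $p$ has multiplicity
$$s_Q(p)=w_0(p)+\sum_{j\ge 1,\ j\notin Q}w_j(p)+\sum_{j\in Q}w_j(p-e_j),$$
and the multiset $S'$ in which $p$ has multiplicity $w'(p)$. Then there is a
bijection $S_Q\ra S'$ which sends each point $p$ to a point $p-kv_Q$, with
$k\ge 0$ an integer.
\end{lemma}

\proof It is enough to find in addition finitely supported functions
$b_Q:\Lambda\ra\NN$ such that
\begin{equation}\label{flow}
s_Q(p)-w'(p)=b_Q(p)-b_Q(p+v_Q)
\end{equation}
for all $p$ and $Q$. Indeed we then have
$$\sum_{k\ge 0}(s_Q-w')(p+kv_Q)=b_Q(p)\ge 0.$$
So $S_Q$ and $S'$ have the same number of points on each line $p+\ZZ v_Q$, and $S_Q$ has
at least as many as $S'$ on each half-line $p+\NN v_Q$. On every line, we match them in
the order of decreasing $\sigma$.

The equations (\ref{flow}) are linear and homogeneous, with integer coefficients.
A nonnegative real solution with finite support therefore yields an integral one
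with the same support. Let $\Xi$ consist of three copies of each of the vectors $e_j$
and $v_Q$, and put
$$w_j(p)=B_{\Xi\setminus e_j}(p)\quad (1\le j\le K),\qquad
b_Q(p)=B_{\Xi\setminus v_Q}(p-v_Q).$$
Let $w'$ and $w_0$ be the positive and negative parts of
$w_1+\cdots+w_K+\partial_{v_\emptyset}B_\Xi$. Then
$$s_Q-w'=-\partial_{v_\emptyset}B_\Xi-\sum_{j\in Q}\partial_{e_j}B_\Xi
=-\partial_{v_Q}B_\Xi,$$
and this is (\ref{flow}). \qed

\section{Multilinear forms on a product of lines}

In this section $V$ is a two-dimensional vector space with basis $\sx,\sy$, and
$\sx^*,\sy^*$ is the dual basis.

\begin{theorem}\label{multi}
For every $K\ge 1$ there is an integer $\rho=\rho(K)\ge 1$ with the following property.
For every nonzero multilinear form $F$ on $V^K$, one has
$$F(u_1,\ldots,u_K)^\rho=\det\big(\Phi_1(u_1)\,|\cdots|\,\Phi_K(u_K)\big),$$
where $\Phi_j$ is a $K\rho\times\rho$ matrix depending linearly on $u_j\in V$.
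\end{theorem}

By polarization the same holds for a form of any multidegree $(d_1,\ldots,d_k)$,
with $\rho=\rho(d_1+\cdots+d_k)$ and with $\rho d_j$ columns linear in the $j$-th variable.
In affine terms, if $P(z_1,\ldots,z_k)$ has degree $d_j$ in $z_j$ and $P(0)=1$, then
$P^\rho=\det(I-CZ)$ for a constant matrix $C$ and $Z=\bigoplus z_jI_{\rho d_j}$.
Representations $\det(I-CZ)$ always exist when the blocks of $Z$ may be larger than
the degrees \cite[Theorem 2.1]{GKW}; the point here is that they are not. A dimension
count shows that one cannot take $\rho=1$ for large $K$.

\subsection{Covariants of $GL_2$}\label{cov}
For integers $\a\ge\b$, let
$$S(\a,\b)=\mathrm{Sym}^{\a-\b}V\ot(\det V)^{\b}.$$
We consider weights for the torus which fixes $\sx$ and multiplies $\sy$ by $t$.
The weights of $S(\a,\b)$ are the integers $\nu\in[\b,\a]$, and the weight space
of $\nu$ is spanned by the monomial $\sx^{\a-\nu}\sy^{\nu-\b}$.

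Let $u\in V$ and $\xi\in V^*$. Using $V^*\simeq V\ot(\det V)^{-1}$, each of them acts
both by multiplication and by derivation. This gives four equivariant operations
on $S(\a,\b)$:
$$\begin{array}{lll}
\mbox{operation} & \mbox{target} & \mbox{for } u=\sx,\ \xi=\sx^* \\ \hline
\mbox{multiplication by } u\quad & S(\a+1,\b)\quad & \sx \\
\mbox{derivation by } \xi & S(\a-1,\b) & \partial/\partial\sx \\
\mbox{multiplication by } \xi & S(\a,\b-1) & \pm\sy \\
\mbox{derivation by } u & S(\a,\b+1) & \pm\partial/\partial\sy.
\end{array}$$
Let $\epsilon\in\{0,1\}$ and $k\ge 0$. Performing multiplications first and
derivations afterwards, we get covariants
$$S(\a,\b)\ra S(\a+\epsilon-k,\b),\qquad S(\a,\b)\ra S(\a,\b+\epsilon-k)$$
of degree $\epsilon$ in $u$ and $k$ in $\xi$, whenever the target is defined. We say that
they are of the {\it first} and of the {\it second kind}. The table shows:

\medskip
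$(*)$ {\it For $u=\sx$ and $\xi=\sx^*$ these covariants preserve weights, and they
are nonzero on every weight which occurs both in the source and in the target.}

\subsection{An equivariant matrix}
We now prove Theorem \ref{multi}. Take the functions of Lemma \ref{match}. After
a translation of $\Lambda$ we may assume that $\a_j>0>\sigma-\a_j$ on their supports, for
all $j$. To a point $p$ of these supports we attach the representation
$$R_p=\bigotimes_{l=1}^KS(\a_l,\sigma-\a_l)$$
of $G=GL(V)^K$. Let $R_p^0=R_p$. For $j\ge 1$, let $R^j_p$ be obtained from $R_p$ by replacing the
$j$-th factor by $S(\a_j,\sigma-\a_j-1)$. We put
$$W_j=\bigoplus_p(R^j_p)^{\op w_j(p)},\qquad W=W_0\op\cdots\op W_K,\qquad
W'=\bigoplus_pR_p^{\op w'(p)}.$$

Given $Q$, define the {\it $Q$-position} of a summand $R_p^j$ of $W$ to be $p+e_j$ if $j\in Q$,
and $p$ otherwise. The multiset of these positions is $S_Q$.
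Consider a summand $R^j_p$ of $W$ with $Q$-position $q$, and a summand $R_{q-kv_Q}$ of $W'$, with $k\ge 0$.
Let $\epsilon_l=1$ if $l=j$, and $\epsilon_l=0$ otherwise. If the $l$-th factor of the
first summand is $S(\a,\b)$, then that of the second one is
$$S(\a+\epsilon_l-k,\b)\quad\mbox{for } l\in Q,\qquad
S(\a,\b+\epsilon_l-k)\quad\mbox{for } l\notin Q.$$
So we can take the tensor product of the covariants of the first kind for $l\in Q$, and
of the second kind for $l\notin Q$. It depends linearly on an element of
$(\mathrm{Sym}^kV^*)^{\ot K}$, for which we substitute $F^k$. We call the result an
{\it elementary map}. Any linear combination
$$\Phi(u,F):W\lra W'$$
of elementary maps is a $G$-equivariant polynomial function of $u=(u_1,\ldots,u_K)$
and $F$. On $W_0$ it does not depend on $u$. On $W_j$, $j\ge 1$, it is linear in $u_j$ and
does not depend on the other $u_l$.

Let $u^0=(\sx,\ldots,\sx)$ and $F^0=\sx^*\ot\cdots\ot\sx^*$.

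\begin{lemma}\label{inv}
For a general linear combination, $\Phi(u^0,F^0)$ is invertible.
\end{lemma}

\proof The product $T$ of the $K$ tori of \ref{cov} fixes $(u^0,F^0)$, so
$\Phi(u^0,F^0)$ preserves the weights $\nu\in\ZZ^K$ of $T$. Only finitely many weights
occur, and invertibility is an open condition. It suffices to find, for each $\nu$, one
combination which is bijective in weight $\nu$.

Let $Q=\{l:\nu_l<0\}$. All our summands are products of factors $S(\a_l,\b_l)$ with
$\a_l>0>\b_l$. Such a summand contains the weight $\nu$, with multiplicity one,
exactly when
$$\a_l\ge\nu_l\quad\mbox{for } l\notin Q,\qquad \b_l\le\nu_l\quad\mbox{for } l\in Q.$$
The elementary maps attached to $Q$ do not change these particular $\a_l$ and $\b_l$.
Hence their source contains $\nu$ if and only if their target does, and in that case they are
nonzero in weight $\nu$, by $(*)$. By Lemma \ref{match} there is a bijection
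between the summands of $W$ and those of $W'$, in which each pair is joined by an
elementary map attached to $Q$. The sum of these maps is bijective in
weight $\nu$. \qed

\medskip\noindent{\it Proof of Theorem \ref{multi}.}
Fix $\Phi$ as in the lemma, and let $\Delta(u,F)=\det\Phi(u,F)$. This polynomial is a
semi-invariant of $G$. Its character is trivial on $T$, since $\Delta(u^0,F^0)\ne 0$.
A character of $G$ is a product of powers of determinants, so it is trivial as soon as it
is trivial on $T$. Thus $\Delta$ is invariant.

If all the $u_j$ are nonzero, we can move $u$ to $u^0$ by $G$. The torus $T$ then contracts to
zero all the terms of $F$ which involve $\sy^*$. Therefore
$$\Delta(u,F)=\Delta\big(u^0,F(u)F^0\big)$$
is a nonzero polynomial in $F(u)$. It is homogeneous of degree $\dim W_j>0$ in $u_j$.
So $W_1,\ldots,W_K$ have the same dimension $\rho$, and $\Delta=cF(u)^\rho$ with
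$c\ne 0$.

Finally fix $F\ne 0$. The restriction of $\Phi$ to $W_0$ is constant and injective.
The induced map $W_1\op\cdots\op W_K\ra W'/\Phi(W_0)$ is the required matrix, once a
column has been rescaled. \qed

\subsection{Separation of variables}
Let $Y=(\PP^1)^N$, with projections $\pr_i$. A map of vector bundles of the same rank
on $Y$ will be called {\it separated} if it has the form
$$\varphi=\sum_i\pr_i^*\varphi_i:\ \bigoplus_{i=1}^N\pr_i^*A_i\lra\cO_Y^m,$$
for some vector bundles $A_i$ and some maps $\varphi_i:A_i\ra\cO^m$ on $\PP^1$.
We use the same word on $(\PP^s)^N$.

\begin{proposition}\label{sep}
Let $g_0,\ldots,g_s$ be sections of $\cO_{\PP^1}(d)$ such that
$$F=\sum_{k=0}^sg_k(z_1)\cdots g_k(z_N)$$
is nonzero, and let $\rho'=(s!)^N\rho(Ns)$. Then $F^{\rho'}$ is the determinant
of a separated map on $Y$.
\end{proposition}

\proof Consider the multilinear form $F_1=\sum_ky_{1k}\cdots y_{Nk}$ on $(\PP^s)^N$.
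Its pull-back by the map
$$\pi_s\times\cdots\times\pi_s:\ ((\PP^1)^s)^N\lra(\PP^s)^N$$
is a multilinear form on a product of $Ns$ lines. Apply Theorem \ref{multi} to it, and group
the columns into $N$ blocks, one for each factor $(\PP^1)^s$. Twist this matrix by
$L\boxtimes\cdots\boxtimes L$ and push it forward. By Lemma \ref{triv} the target
becomes a trivial bundle. The $i$-th block becomes the external product of a map on the $i$-th
copy of $\PP^s$ with identity maps of trivial bundles on the other copies. So we get a
separated map on $(\PP^s)^N$, and by \ref{sym} its determinant is $F_1^{\rho'}$.

Write $g_k=hg'_k$, where the $g'_k$ have no common zero, and pull back by the morphism
$(g'_0:\cdots:g'_s):\PP^1\ra\PP^s$ on each factor. We obtain a separated map on $Y$ with
determinant $(F/h(z_1)\cdots h(z_N))^{\rho'}$. Each $A_i$ is a sum of line
bundles, and it remains to multiply one column of each $\varphi_i$ by $h^{\rho'}$. \qed

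\section{A vector bundle on the product of lines}

In this section $N\ge 2$ is a power of two. Let $Y_i\subset Y=(\PP^1)^N$ be the
fiber $z_i=\infty$ of $\pr_i$. Our aim is the following statement.

\begin{proposition}\label{U}
There is a nonzero vector bundle $U$ on $Y$ such that $U(-t)_{|Y_i}$ is acyclic for
all $1\le i\le N$ and $1\le t\le N-1$.
\end{proposition}

We will construct an irreducible family of bundles on a finite cover of $Y$. For each
$t$, one member of the family will be a direct sum of line bundles for which the
vanishing at this value of $t$ is easy to see.

\subsection{A numerical lemma}
For $a\in\RR^N$, let $q(a)=\sum_k\prod_{l\ne k}a_l$. This is the discriminant
of the restriction of the quadratic form $\sum a_ky_k^2$ to any of the
hyperplanes $\sum\pm y_k=0$.

\begin{lemma}\label{num}
There exist rational numbers $\lambda_k$, $\delta_k>0$ and $\mu_{kt}>0$, for
$1\le k\le N$ and $1\le t\le N-1$, such that
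\begin{enumerate}
\item[(i)] $q(\lambda_1-t,\ldots,\lambda_k-t-\mu_{kt},\ldots,\lambda_N-t)=0$ for all $k$ and $t$;
\item[(ii)] $\sum_k\delta_k/\mu_{kt}=1$ for all $t$.
\end{enumerate}
\end{lemma}

\proof Let $h(x)=\prod_{t=1}^{N-1}(x-t)$ and $I(x)=N\int_{N/2}^xh$. Since $N$ is even,
$I(N-x)=I(x)$. For $N/2\le j\le N-1$, the differences $I(j+1)-I(j)$ alternate in sign.
Their absolute values increase with $j$, because
$$|h(x+1)/h(x)|=x/(N-1-x)>1\qquad\mbox{for } N/2<x<N-1.$$
Hence, if $c$ is a rational number strictly between $I(N/2)$ and $I(N/2+1)$, the
polynomial $P^0=I-c$ changes sign between any two consecutive integers of $[0,N]$.
So $P^0(x)=\prod_k(\lambda_k^0-x)$ has rational coefficients and simple real roots,
and its derivative vanishes at $1,\ldots,N-1$.

Choose rational numbers $\lambda_k$ slightly larger than the $\lambda_k^0$. Let
$P(x)=\prod_k(\lambda_k-x)$ and $P_k(x)=P(x)/(\lambda_k-x)$. By Lagrange interpolation
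$$P-P^0=\sum_k\delta_kP_k,\qquad
\delta_k=-\frac{P^0(\lambda_k)}{P_k(\lambda_k)}
=(\lambda_k-\lambda_k^0)\prod_{l\ne k}\frac{\lambda_l^0-\lambda_k}{\lambda_l-\lambda_k}.$$
The $\delta_k$ are rational and positive. For $t=1,\ldots,N-1$ we get
\begin{equation}\label{der}
P'(t)=\sum_k\delta_kP_k'(t).
\end{equation}
When $\lambda$ tends to $\lambda^0$, the number $P_k'(t)$ tends to
$P^0(t)/(\lambda_k^0-t)^2$. This limit is nonzero and its sign does not depend on $k$.
We may thus assume that all the numbers $\mu_{kt}=P'(t)/P_k'(t)$ are defined and positive.
Now (ii) is a reformulation of (\ref{der}), and the left hand side of (i) is equal to
$-P'(t)+\mu_{kt}P_k'(t)=0$. \qed

\subsection{A product of elliptic curves}
Let $C$ be an elliptic curve. A symmetric integral matrix, which we write as a quadratic form,
defines a N\'eron-Severi class on a power of $C$. If $l$ is the homomorphism to $C$ given
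by an integral linear form, the pull-back by $l$ of a point has class $l^2$.

If the class of a line bundle $L$ on an abelian variety $B$ is degenerate, then
$L\ot\eta$ is acyclic for general $\eta\in\mathrm{Pic}^0(B)$. Indeed the identity
component $Z$ of the kernel of $B\ra\mathrm{Pic}^0(B)$ has positive dimension. The bundle $L\ot\eta$
induces on all the translates of $Z$ the same element of $\mathrm{Pic}^0(Z)$. For general $\eta$
this element is nontrivial, hence acyclic \cite[\S 8]{Mu}, and one concludes by the
Leray spectral sequence of $B\ra B/Z$.

\medskip\noindent{\it Proof of Proposition \ref{U}.}
Let $A=C^N$, with coordinates $y_1,\ldots,y_N$. Since $N$ is a power of two, there is an
$N\times N$ matrix of signs $(\epsilon_{ik})$ with orthogonal columns. Let
$$l_i=\sum_k\epsilon_{ik}y_k:A\ra C,\qquad B_i=\ker l_i\simeq C^{N-1}.$$
Choose an integer $e\ge 2$ such that, for $\kappa=eN$, all the numbers $\kappa\lambda_k$
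and $\kappa\mu_{kt}$ are integers. Choose a map $\psi:C\ra\PP^1$ of degree $e$,
unramified over $\infty$. Then
$$\gamma=(\psi\circ l_1,\ldots,\psi\circ l_N):A\lra Y$$
is finite and flat. The class of $H=\gamma^*\cO_Y(1)$ is
$e\sum l_i^2=\kappa\sum y_k^2$, and $\gamma^{-1}(Y_i)$ is a disjoint union of $e$
translates of $B_i$.

Choose an integer $R\ge 1$ such that all the $R_{kt}=R\delta_k/\mu_{kt}$ are integers.
Then $\sum_kR_{kt}=R$ by Lemma \ref{num}(ii), and the integer
$$n_k=\kappa R\delta_k=R_{kt}\cdot\kappa\mu_{kt}$$
does not depend on $t$. For each $k$, fix $n_k$ distinct fibers $D_{k,a}$ of $y_k:A\ra C$.
Let $L$ be a general line bundle of class $\kappa\sum\lambda_ky_k^2$. A collection
$\theta=(\theta_{k,a})$ of linear forms on $\CC^R$ defines a map
$$\CC^R\ot L\lra\bigoplus_{k,a}L_{|D_{k,a}}.$$
Let $\Theta$ be the set of those $\theta$ for which it is surjective, an open
subset of an affine space. The kernels $\cG_\theta$ form a family of vector bundles of rank
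$R$ on $A$, parameterized by $\Theta$.

Fix $t\in\{1,\ldots,N-1\}$. For each $k$, divide the $n_k$ fibers $D_{k,a}$ into $R_{kt}$ packets
of $\kappa\mu_{kt}$ fibers. There are $R$ packets in all. Assign to each packet its own coordinate
of $\CC^R$, and take this coordinate as $\theta_{k,a}$ for all the fibers in the packet. We get a
point $\theta(t)$ of $\Theta$, and $\cG_{\theta(t)}\ot H^{-t}$ is a direct sum of line
bundles with classes of the form
$$\kappa\Big(\sum_l(\lambda_l-t)y_l^2-\mu_{kt}y_k^2\Big).$$
By Lemma \ref{num}(i), these classes are degenerate on every $B_i$. Since $L$ is
general and $\mathrm{Pic}^0(A)\ra\mathrm{Pic}^0(B_i)$ is surjective,
$\cG_{\theta(t)}\ot H^{-t}$ is acyclic on every $\gamma^{-1}(Y_i)$.

Acyclicity is an open condition and $\Theta$ is irreducible. So for general $\theta$,
the bundle $\cG_\theta\ot H^{-t}$ is acyclic on $\gamma^{-1}(Y_i)$ for all $i$ and all $t$
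at once. We take $U=\gamma_*\cG_\theta$. \qed

\subsection{Twisting a separated map}
For $a\in\CC^N$ and $\eta\in\CC^*$, let $\tau_{a,\eta}$ be the automorphism
$z_i\mapsto a_i+\eta z_i$ of $Y$.

\begin{lemma}\label{twist}
Let $\mathcal U$ be a vector bundle on $Y$ which is acyclic on each $Y_i$, and let $\varphi$
be a separated map with nonzero determinant. For general $(a,\eta)$, the cokernel of
$\mathcal U\ot\tau_{a,\eta}^*\varphi$ is acyclic.
\end{lemma}

\proof By base change, all the sheaves $\mathcal T_i^q=R^q\pr_{i*}\mathcal U$ vanish near $\infty$.
So they have finite length and are supported on the affine line. For every vector bundle $A_i$
on $\PP^1$ we get an isomorphism
$$H^q(Y,\mathcal U\ot\pr_i^*A_i)=H^0(\PP^1,\mathcal T_i^q\ot A_i),$$
functorial in $A_i$. In particular, multiplication by the coordinate $z_i$ on $\mathcal T_i^q$
defines an endomorphism $Z_i$ of $H^q(Y,\mathcal U)$. These endomorphisms need not commute.

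Trivialize the bundles $A_i$ in the source of $\varphi$ over the affine line, so that $\varphi_i$
becomes a matrix of polynomials in one variable. The map induced by $\mathcal U\ot\tau_{a,\eta}^*\varphi$
on $H^q$ is then the square matrix
$$\big(\varphi_1(a_1+\eta Z_1)\,|\cdots|\,\varphi_N(a_N+\eta Z_N)\big),$$
acting on $H^q(Y,\mathcal U)^m$. Its determinant is a polynomial in $(a,\eta)$. For $\eta=0$ the
matrix is $\varphi(a)\ot\mathrm{Id}$, which is invertible for general $a$. Hence for general
$(a,\eta)$ we get an isomorphism on every $H^q$. Our map of bundles is injective, and the
lemma follows. \qed

\section{The main result}

\begin{theorem}\label{main}
For all $n,s\ge 1$ there is an integer $r=r(n,s)\ge 1$ with the following property. Let
$f\in\CC[x_0,\ldots,x_n]$ be a form of degree $d\ge 1$ with at most $s$ monomials. Then
$f^r$ is the determinant of an $rd\times rd$ matrix of linear forms.

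More generally, this holds for every linear combination $f$ of $s$ products of $d$ evaluation
forms $\ell_a$, on the space of polynomials of degree at most $n$.
\end{theorem}

\proof The forms $\ell_0,\ldots,\ell_n$ are coordinates on this space, so the second
statement contains the first one. We may assume that $f\ne 0$.
Let $N\ge\max(n,2)$ be a power of two. The expression of $f$ also defines a form on the
polynomials of degree at most $N$, and a determinantal representation of that form restricts
to one of $f$. So we may assume that $n=N$.

Let $\pi=\pi_N:Y\ra\PP^N$. By (\ref{pull}), the form $F=\pi^*f$ is as in Proposition
\ref{sep}, with $g_0=0$. Let $\varphi$ be a separated map with determinant $F^{\rho'}$,
and let $U$ be the bundle of Proposition \ref{U}. Choose $\tau=\tau_{a,\eta}$
so that Lemma \ref{twist} holds for the $N-1$ bundles $U(-1),\ldots,U(-N+1)$. Since $\tau$
preserves $\cO_Y(1)$, the cokernel $\mathcal M$ of $\tau_*U\ot\varphi$ is such that
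$\mathcal M(-t)$ is acyclic for $1\le t\le N-1$.

Now $\pi_*(\tau_*U\ot\varphi)$ is a map of vector bundles on $\PP^N$, with cokernel
$E=\pi_*\mathcal M$, and $E(-t)$ is acyclic for $1\le t\le N-1$. The divisor of its determinant is
$$\rho'\,\rk U\cdot\pi_*\pi^*\mathrm{div}(f)=\rho'\,\rk U\cdot N!\cdot\mathrm{div}(f).$$
By Lemma \ref{crit}, the theorem holds with
$$r=N!\,(s!)^N\rho(Ns)\,\rk U.$$
The bundle $U$ depends only on $N$, so this number depends only on $n$ and $s$. \qed

\begin{corollary}\label{waring}
For every $w$ there is an integer $r$ such that every form $L_1^d+\cdots+L_w^d$, where the $L_i$
are linear forms in any number of variables and $d\ge 1$ is arbitrary, has a determinantal
representation of exponent $r$.
\end{corollary}

\proof Substitute the $L_i$ in a representation of the Fermat form in $w$ variables. \qed

\begin{corollary}\label{chow}
Let $X\subset\PP^n$ be an integral complete intersection of $c$ hypersurfaces, whose
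equations have at most $s$ monomials each, and let $r=r(n,s)$. Then the $r^c$-th power of the Chow
form of $X$ is the determinant of a matrix of linear forms in the Pl\"ucker coordinates.
\end{corollary}

\proof Let $d_1,\ldots,d_c$ be the degrees of the equations. The tensor product of the $c$ complexes
$\cO(-1)^{rd_i}\ra\cO^{rd_i}$ given by the theorem is a linear complex of length $c$. It is exact
outside $X$, which has codimension $c$, so by the acyclicity lemma it is a resolution. It resolves
an Ulrich sheaf with support $X$ and degree $r^cd_1\cdots d_c$, hence with cycle $r^c[X]$.
By \cite[\S\S 1--2]{ES1}, the Chow form of the cycle of an Ulrich sheaf is a linear determinant
in the Pl\"ucker coordinates. \qed

\medskip
We end with two remarks on the size of $r(n,s)$. First, the bound on the number of monomials
cannot be dropped for $n\ge 3$. If a general form of degree $d$ has a representation of exponent $r$,
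then $(n+1)r^2d^2\ge\binom{n+d}{n}$, so $r$ grows at least like $d^{(n-2)/2}$.

Second, an exponent which works for all the Fermat hypersurfaces of $\PP^n$ must grow faster than
exponentially with $n$. Let $n\ge 2$ and $k=\lfloor (n-2)/2\rfloor$, and let $X$ be smooth of degree
$d\ge 2$. The matrix in (\ref{det}) is invertible on $\PP^n\setminus X$, so $r$ annihilates the class
$d([\cO]-[\cO(-1)])$ in $K_0(\PP^n\setminus X)$. By \cite[Corollary 3.5]{DRV}, the order of this class
is divisible by $p^{\lfloor k/(p-1)\rfloor}$ for every prime $p$ dividing $d$. An exponent valid
for all $d$ is therefore a multiple of $(k+1)!$.

\begin{thebibliography}{GKW}

\bibitem[BH]{BH} J. Backelin, J. Herzog, {\it On Ulrich-modules over hypersurface rings},
in Commutative Algebra (Berkeley, 1987), MSRI Publ. {\bf 15}, Springer, 1989, 63--68.

\bibitem[B1]{B1} A. Beauville, {\it Determinantal hypersurfaces},
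Michigan Math. J. {\bf 48} (2000), 39--64.

\bibitem[B2]{B2} A. Beauville, {\it An introduction to Ulrich bundles},
Eur. J. Math. {\bf 4} (2018), 26--36.

\bibitem[BES]{BES} M. Bl\"aser, D. Eisenbud, F.-O. Schreyer, {\it Ulrich complexity},
Differential Geom. Appl. {\bf 55} (2017), 128--145.

\bibitem[BHR]{BHR} C. de Boor, K. H\"ollig, S. Riemenschneider, {\it Box splines},
Applied Math. Sciences {\bf 98}, Springer, 1993.

\bibitem[BGS]{BGS} R.-O. Buchweitz, G.-M. Greuel, F.-O. Schreyer,
{\it Cohen-Macaulay modules on hypersurface singularities II},
Invent. Math. {\bf 88} (1987), 165--182.

\bibitem[DRV]{DRV} A. Dhillon, B. Ramanathan, J. Visscher,
{\it A K-theory obstruction to ranks of Ulrich bundles}, arXiv:2612.10140.

\bibitem[ES1]{ES1} D. Eisenbud, F.-O. Schreyer, {\it Resultants and Chow forms via exterior
syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. {\bf 16} (2003), 537--579.

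\bibitem[ES2]{ES2} D. Eisenbud, F.-O. Schreyer, {\it Betti numbers of graded modules and
cohomology of vector bundles}, J. Amer. Math. Soc. {\bf 22} (2009), 859--888.

\bibitem[GKW]{GKW} A. Grinshpan, D. Kaliuzhnyi-Verbovetskyi, H. Woerdeman,
{\it Norm-constrained determinantal representations of polynomials}, arXiv:1208.2288.

\bibitem[HUB]{HUB} J. Herzog, B. Ulrich, J. Backelin, {\it Linear maximal Cohen-Macaulay
modules over strict complete intersections}, J. Pure Appl. Algebra {\bf 71} (1991), 187--202.

\bibitem[IM]{IM} A. Iliev, L. Manivel, {\it Pfaffian lines and vector bundles on Fano
threefolds of genus 8}, J. Algebraic Geom. {\bf 16} (2007), 499--530.

\bibitem[LRT]{LRT} A. F. Lopez, D. Raychaudhury, Y. Takahashi,
{\it A linear lower bound on the Ulrich complexity of hypersurfaces}, arXiv:2607.03944.

\bibitem[M]{M} L. Manivel, {\it Ulrich and aCM bundles from invariant theory},
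Comm. Algebra {\bf 47} (2019), 706--718.

\bibitem[Mu]{Mu} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

\end{thebibliography}

\end{document}
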